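\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathtt{D}}
\newcommand{\cN}{\mathtt{N}}
\newcommand{\Hom}{\mathtt{Hom}}
\newcommand{\End}{\mathtt{End}}
\newcommand{\Perf}{\mathtt{Perf}\,}
\newcommand{\Coh}{\mathtt{Coh}\,}
\newcommand{\Dir}{\mathtt{Dir}}
\newcommand{\FS}{\mathtt{FS}}
\newcommand{\ev}{\mathrm{ev}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title[Gentle algebras and plane curve singularities]{Gentle algebras and the Jordan--H\"older property for plane curve singularities}
\author{Claude}
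\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By results of Crawley-Boevey, Meltzer, and Kuleshov and Orlov, an exceptional collection on an acyclic quiver, a weighted projective line or a del Pezzo surface can always be completed to a full one. We show that this fails for Fukaya--Seidel categories of plane curve singularities and for toric del Pezzo stacks, so these do not have the Jordan--H\"older property. The failure already occurs for $x^7+y^4$ and for $\PP(1,6)\times\PP(1,3)$, and the number of missing objects can be any positive even number. It is explained by an embedding theorem: every graded gentle or almost gentle algebra with an acyclic quiver is the endomorphism algebra of part of a distinguished basis of thimbles of a singularity $x^a+y^b$.
\end{abstract}

\maketitle

\section{Introduction}

A full exceptional collection plays the role of a basis for a triangulated category. Since the work of Bondal and Polishchuk \cite{Bondal,BP}, one of the main questions about a category with such a basis is whether every exceptional collection in it can be completed to a full one. If not, the category has semiorthogonal decompositions of essentially different types, and one says that the Jordan--H\"older property fails \cite{Kuznetsov}.

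The answer is positive for path algebras of acyclic quivers \cite{CB}, for weighted projective lines \cite{Meltzer} and for del Pezzo surfaces \cite{KO}. In general it is negative. Bondal found a counterexample given by a quiver with three vertices, which Kuznetsov \cite{Kuznetsov} embedded in the derived category of a rational threefold. Bondal's algebra is gentle, and Chang and Schroll \cite{CS} and Haiden and Wu \cite{HW} obtained many more examples among gentle algebras. There are also counterexamples on surfaces \cite{BBS,Krah}, but those surfaces have no effective anticanonical divisor.

In this paper we look at the question for singularities. An isolated hypersurface singularity $f$ has a derived Fukaya--Seidel category $\FS(f)$, in which every distinguished basis of thimbles is a full exceptional collection \cite{Seidel}. For simple singularities this is the derived category of a Dynkin quiver, and for cusp singularities it is that of a weighted projective line \cite{Keating}. In these cases all exceptional collections can therefore be completed. As far as we know it was open whether the same holds for all plane curve singularities. The parallel question in algebraic geometry is whether the theorem of Kuleshov and Orlov extends to toric del Pezzo stacks.

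We answer both questions negatively. If $g\ge 1$, $p\ge 4g+2$ and $q\ge 3$, then the category $\FS(x^{p+1}+y^{q+1})$ has full exceptional collections of length $pq$, but it also has an exceptional collection of length $pq-2g$ to which no object can be added. The same phenomenon occurs on the stack $\PP(1,p)\times \PP(1,q)$. These statements are theorem \ref{main} and corollary \ref{maincor}.

The reason is that these categories contain all graded gentle algebras with acyclic quivers, and more generally all almost gentle ones (theorem \ref{embedding}). In particular every acyclic quiver embeds in the derived category of a toric stack of dimension two. Orlov \cite{Orlov} proved that a directed algebra embeds in the derived category of some smooth projective variety, with no uniform bound on the dimension. Belmans and Raedschelders \cite{BR} found strong restrictions when that variety is a surface.

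The idea can be seen in the simplest example. An object of $\FS(x^7+y^4)$ is a chain of six complexes of representations of the quiver $A_3$. There is an indecomposable representation $Z$ with a map to a direct sum $X$ of two orthogonal exceptional objects, such that
\[
\begin{array}{cccccccccccc}
E_1:&X&\leftarrow&Z&\leftarrow&0&\leftarrow&0&\leftarrow&0&\leftarrow&0\\
E_2:&X&=&X&=&X&\leftarrow&Z&\leftarrow&0&\leftarrow&0\\
E_3:&X&=&X&=&X&=&X&=&X&\leftarrow&Z
\end{array}
\]
is an exceptional collection. The morphisms between different rows only see the two summands of $X$, and together they form Bondal's algebra.

There is a geometric picture behind this. Gentle algebras describe arcs on surfaces \cite{Bocklandt,HKK}. Surfaces with boundary can be found inside the fibres of torus links \cite{Lyon,AO}, and a Legendrian can be doubled to turn microlocal sheaves into sheaves \cite{NS}. Our construction is an algebraic counterpart of these ideas, but the proofs use nothing more than mutations.

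We start by recalling exceptional collections and the quivers we need. Then we show how directed categories arise inside a tensor product of two linear quivers, and we deduce the embedding theorem. After that we construct the collections that cannot be completed and translate the results to singularities and stacks. One calculation in a gentle algebra is postponed to an appendix.

\section{Exceptional collections}

We work over a field $k$. All triangulated categories are derived categories of perfect complexes with their usual dg-enhancement. The graded space $\Hom^\bullet(X,Y)=\bigoplus_i \Hom(X,Y[i])[-i]$ is always finite dimensional, and $\chi(X,Y)$ denotes its Euler characteristic. The general facts in this section can be found in \cite{Bondal,BK}.

\subsection{Mutations}

An object $E$ is \emph{exceptional} if $\Hom^\bullet(E,E)=k$. A sequence of exceptional objects $(E_1,\dots,E_n)$ is an \emph{exceptional collection} if $\Hom^\bullet(E_w,E_v)=0$ for $v<w$. It is \emph{full} if it generates the category. It is \emph{maximal} if it is not a subsequence of a longer exceptional collection.

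For an exceptional object $C$ and an arbitrary object $X$ we put
\[
L_CX:=\mathrm{Cone}\big(\Hom^\bullet(C,X)\otimes C\to X\big).
\]
We will recognize this object as follows.
\begin{equation}\label{recognize}
\parbox{0.8\textwidth}{If there is an exact triangle $C[d]\to X\to Y\to C[d+1]$ and $\Hom^\bullet(C,Y)=0$, then $Y\cong L_CX$.}
\end{equation}
Indeed, applying $\Hom^\bullet(C,-)$ shows that the first map is the evaluation map.

Replacing two consecutive members $(C,E)$ of an exceptional collection by $(L_CE,C)$ gives an exceptional collection that generates the same subcategory. This operation is a \emph{mutation}, and so is its inverse, which has the form $(F,E)\mapsto (E,R_EF)$.

\begin{lemma}\label{subsequence}
If $\mathcal E$ is a subsequence of an exceptional collection $\mathcal F$, then $\mathcal F$ can be mutated into a collection that begins with $\mathcal E$. Consequently every iterated mutation of $\mathcal E$ is a subsequence of an iterated mutation of $\mathcal F$.
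\end{lemma}
\begin{proof}
Move the members of $\mathcal E$ to the front, one after the other, with the mutations $(F,E)\mapsto(E,R_EF)$. This only changes objects outside $\mathcal E$. Afterwards the members of $\mathcal E$ are consecutive, so we can mutate among them.
\end{proof}

\begin{lemma}\label{maximal}
An exceptional collection $\mathcal E$ is maximal if the category
\[
\mathcal E^\perp=\{N\mid \Hom^\bullet(E,N)=0\text{ for all }E\in\mathcal E\}
\]
contains no exceptional objects.
\end{lemma}
\begin{proof}
Suppose an object can be inserted somewhere in $\mathcal E$. Mutate it to the left through all objects that precede it. The members of $\mathcal E$ do not change, so the result is an exceptional object in $\mathcal E^\perp$.
\end{proof}

\subsection{Directed categories}

Let $X_1,\dots,X_n$ be any objects in a dg-category, possibly with repetitions. Their \emph{directed category} $\Dir(X_1,\dots,X_n)$ is the dg-category with objects $1,\dots,n$ and morphism complexes
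\[
\hom(v,w)=\begin{cases}\hom(X_v,X_w)&v<w,\\ k\cdot \mathrm{id}&v=w,\\ 0&v>w.\end{cases}
\]
If the $X_v$ form an exceptional collection, this is quasi-isomorphic to the full dg-subcategory on the $X_v$. In that case the triangulated subcategory they generate is equivalent to $\Perf\Dir(X_1,\dots,X_n)$.

\section{Quivers and gentle algebras}

\subsection{Linear quivers}

Let $A_q$ be the quiver $1\leftarrow 2\leftarrow\dots\leftarrow q$ and let $\cD_q$ be the bounded derived category of its finite dimensional representations. We write $N_j$ for the value of $N\in \cD_q$ at the vertex $j$. The projective $P_j$ is supported on the vertices $1,\dots,j$, and $\Hom^\bullet(P_j,N)$ is the cohomology of $N_j$. We set $P_0=0$ and $N_0=0$.

For $0\le a<b\le q$ the \emph{interval} $M(a,b):=P_b/P_a$ is an exceptional representation supported on $a+1,\dots,b$. For $a>0$ it equals $L_{P_a}P_b$. The simple representations are $S_j=M(j-1,j)$. The projective resolution of an interval shows that
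\begin{equation}\label{test}
\Hom^\bullet(M(a,b),N)=0\iff N_b\to N_a\text{ is a quasi-isomorphism.}
\end{equation}
In particular this space vanishes if $N_a=N_b=0$. It follows that $S_j$ and $S_l$ are orthogonal in both directions when $|j-l|\ge 2$.

\subsection{Almost gentle algebras}

Let $Q$ be a finite quiver without oriented cycles, whose arrows have degrees in $\Z$. The graded algebra $B=kQ/I$ is \emph{almost gentle} \cite{GS} if
\begin{itemize}
\item $I$ is generated by paths of length two,
\item for every arrow $\alpha$ there is at most one arrow $\beta$ with $\beta\alpha\ne 0$ in $B$, and at most one arrow $\gamma$ with $\alpha\gamma\neq 0$ in $B$.
\end{itemize}
Gentle algebras are almost gentle, and so is the quotient of $kQ$ by all paths of length two. We view $B$ as a dg-category with zero differential. Its objects are the vertices $1,\dots,n$, numbered so that every arrow increases the index.

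A \emph{thread} is a maximal nonzero path of $B$, where an isolated vertex also counts as a thread. Every vertex lies on at least one thread, and every nonzero path of positive length lies in exactly one thread. Hence for $v<w$ the space $B(v,w)$ has one basis element for each thread that passes through both $v$ and $w$. Two composable basis elements multiply to a basis element if they belong to the same thread, and to zero otherwise.

\begin{example}\label{double}
Let $B_n$ be the gentle algebra of the quiver
\[
\xymatrix{1\ar@<.5ex>[r]^x\ar@<-.5ex>[r]_y&2\ar@<.5ex>[r]^x\ar@<-.5ex>[r]_y&\cdots\ar@<.5ex>[r]^x\ar@<-.5ex>[r]_y&n}
\]
with relations $xy=yx=0$ and all arrows in degree $0$. It has two threads, and both pass through every vertex. The algebra $B_3$ is Bondal's example \cite{Kuznetsov}.
\end{example}

\section{Directed categories inside a rectangle}

\subsection{Rectangles}

Let $\cD_{p,q}$ be the bounded derived category of $kA_p\otimes kA_q$, the algebra of a commutative $p\times q$ rectangle. Its objects are chains
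\[
E(1)\leftarrow E(2)\leftarrow\dots\leftarrow E(p)
\]
of complexes of representations of $A_q$. For $C\in \cD_q$, the external product $P_i\boxtimes C$ has $C$ in the positions $1,\dots,i$ and zero elsewhere. Evaluation in the first position gives a dg-functor on complexes of projectives
\[
\ev:\cD_{p,q}\to \cD_q,\qquad E\mapsto E(1),
\]
with $\ev(P_i\boxtimes C)=C$. By the K\"unneth formula
\begin{equation}\label{kunneth}
\Hom^\bullet(P_i\boxtimes C,P_{i'}\boxtimes C')=\begin{cases}\Hom^\bullet(C,C')&i\le i',\\0&i>i',\end{cases}
\end{equation}
and in the first case the identification is given by $\ev$.

The projectives $P_i\boxtimes P_j$ in lexicographic order form a full exceptional collection. We call an exceptional collection \emph{standard} if it is a subsequence of a collection obtained from this one by mutations and shifts. By lemma \ref{subsequence}, mutations of standard collections are standard.

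\subsection{Reachable objects}

\begin{definition}
An object $X\in \cD_q$ is \emph{reachable in $m$ steps} if, up to a shift, it is isomorphic to
\[
L_{C_1}L_{C_2}\cdots L_{C_{m-1}}C_m
\]
for some intervals $C_1,\dots,C_m$.
\end{definition}

We do not ask that the $C_i$ form an exceptional collection. A reachable object can therefore be decomposable. The point of the next proposition is that the $C_i$ do become an exceptional collection once we put them in different positions of a rectangle.

\begin{proposition}\label{directed}
Suppose that $X_v\in\cD_q$ is reachable in $m_v$ steps for $v=1,\dots,n$, and that $p\ge m_1+\dots+m_n$. Then $\cD_{p,q}$ contains a standard exceptional collection $(E_1,\dots,E_n)$ such that $\Dir(E_1,\dots,E_n)$ is quasi-isomorphic to $\Dir(X_1,\dots,X_n)$.
\end{proposition}
\begin{proof}
Put $m=m_1+\dots+m_n$ and cut $\{1,\dots,m\}$ into consecutive blocks $\{a_v,\dots,b_v\}$ of sizes $m_v$. Choose intervals $C_1,\dots,C_m$ and integers $s_v$ such that
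\[
X_v\cong \big(L_{C_{a_v}}\cdots L_{C_{b_v-1}}C_{b_v}\big)[s_v].
\]
By \eqref{kunneth} the objects $\tilde C_i:=P_i\boxtimes C_i$ form an exceptional collection. Each $\tilde C_i$ is either a projective or of the form $L_{P_i\boxtimes P_a}(P_i\boxtimes P_b)$ with $a<b$. The collection is therefore a subsequence of a mutation of a sequence of projectives, so it is standard.

Inside each block we mutate the last object to the front. This gives
\[
E_v:=\big(L_{\tilde C_{a_v}}\cdots L_{\tilde C_{b_v-1}}\tilde C_{b_v}\big)[s_v],
\]
and $(E_1,\dots,E_n)$ is again a standard exceptional collection.

Suppose $F$ lies in the subcategory generated by $\tilde C_1,\dots,\tilde C_i$ and $F'$ lies in the one generated by $\tilde C_{i+1},\dots,\tilde C_m$. Then
\begin{equation}\label{eviso}
\ev:\Hom^\bullet(F,F')\to \Hom^\bullet(\ev F,\ev F')
\end{equation}
is an isomorphism. For the generators this is \eqref{kunneth}, and by the five lemma the property is preserved by cones in either variable.

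We use \eqref{eviso} twice. Taking $F=\tilde C_i$ gives $\ev(L_{\tilde C_i}F')\cong L_{C_i}(\ev F')$, so by induction $\ev E_v\cong X_v$. Taking $F=E_v$ and $F'=E_w$ with $v<w$ shows that the dg-functor
\[
\Dir(E_1,\dots,E_n)\to\Dir(\ev E_1,\dots,\ev E_n)
\]
induced by $\ev$ is a quasi-isomorphism.
\end{proof}

\begin{lemma}\label{twostep}
If $q\ge 3$, then $S_3\oplus S_1[1]$ is reachable in two steps.
\end{lemma}
\begin{proof}
The nonzero map $M(0,2)\to M(1,3)$ has kernel $S_1$ and cokernel $S_3$. Because $kA_q$ is hereditary, its cone is $S_3\oplus S_1[1]$. This cone vanishes at the vertex $2$, so it equals $L_{M(0,2)}M(1,3)$ by \eqref{recognize} and \eqref{test}.
\end{proof}

With more steps we can have any number of summands, and we can choose their degrees freely.

\begin{lemma}\label{reach}
Let $J\subset\{1,\dots,q\}$ be a nonempty set of multiples of $3$, and let $d_j$, $j\in J$, be integers. Then $\bigoplus_{j\in J}S_j[d_j]$ is reachable.
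\end{lemma}
\begin{proof}
Let $j<l$ be multiples of $3$ between $3$ and $q$. Each line of the following table gives an exact triangle $C[d]\to X\to Y\to C[d+1]$. The first three lines do not involve $l$.
\[
\begin{array}{c|c|c|c}
&C[d]&X&Y\\ \hline
\text{(a)}&M(j-2,j)&S_j&S_{j-1}[1]\\
\text{(b)}&M(j-1,j)[-1]&S_{j-1}&M(j-2,j)\\
\text{(c)}&M(j-2,j-1)&M(j-2,j)&S_j\\
\text{(d)}&M(j,l)[-1]&S_j&M(j-1,l)\\
\text{(e)}&M(j-2,l-1)&M(j-1,l)&S_l\oplus S_{j-1}[1]
\end{array}
\]
Lines (a), (b) and (c) are rotations of the sequence $S_{j-1}\to M(j-2,j)\to S_j$. Line (d) comes from the sequence $S_j\to M(j-1,l)\to M(j,l)$. In line (e) we take the cone of the nonzero map, which has kernel $S_{j-1}$ and cokernel $S_l$.

In every line $\Hom^\bullet(C,Y)=0$ by \eqref{test}. Indeed, write $C=M(a,b)$. In (a), (c) and (e) we have $Y_a=Y_b=0$, and in (b) and (d) the map $Y_b\to Y_a$ is the identity of $k$.

Now let $W$ be a direct sum of shifts of simples $S_i$, where each $i$ is a multiple of $3$ different from $j$. In lines (d) and (e) we also ask that $i\neq l$. Then $W_a=W_b=0$, so $\Hom^\bullet(C,W)=0$ and \eqref{recognize} gives
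\[
L_C(X[s]\oplus W)\cong Y[s]\oplus W\quad\text{for every }s\in \Z.
\]
Thus applying (a), (b), (c) in this order, or (d), (e), (b), (c) in this order, has the effect
\begin{align*}
S_j[s]\oplus W&\ \longmapsto\ S_j[s+1]\oplus W,\\
S_j[s]\oplus W&\ \longmapsto\ S_j[s+1]\oplus S_l[s]\oplus W.
\end{align*}
In the second case the new summand $S_l[s]$ is treated as part of $W$ during (b) and (c).

Start from $S_j$ with $j=\min J$ and apply the second operation once for every other $l\in J$. We reach $\bigoplus_{i\in J}S_i[e_i]$ for certain integers $e_i$. Choose $N$ such that $d_i+N\ge e_i$ for all $i$. The first operation raises one shift at a time, so we can reach $\bigoplus_{i\in J}S_i[d_i+N]$.
\end{proof}

\subsection{The embedding theorem}

\begin{theorem}\label{embedding}
Let $B$ be a graded almost gentle algebra with an acyclic quiver and $r$ threads.
\begin{enumerate}
\item If $q\ge 3r$ and $p$ is large enough, there is a fully faithful exact functor $\Perf B\to\cD_{p,q}$ that maps the vertices of $B$ to a standard exceptional collection.
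\item For the algebra $B_n$ of example \ref{double}, such a functor exists whenever $p\ge 2n$ and $q\ge 3$.
\end{enumerate}
\end{theorem}
\begin{proof}
Number the threads $1,\dots,r$. For every vertex $v$ on the thread $t$ choose an integer $d(v,t)$, such that each arrow $v\to w$ of $t$ has degree $d(v,t)-d(w,t)$. This is possible because a thread passes through each vertex at most once. Set
\[
X_v:=\bigoplus_{t\ni v}S_{3t}[d(v,t)].
\]
These objects are reachable by lemma \ref{reach}.

Fix one projective resolution for each $S_{3t}$. If $v<w$ both lie on $t$, the identity of this resolution defines a closed morphism $X_v\to X_w$ of degree $d(v,t)-d(w,t)$. These morphisms multiply exactly like the basis elements of $B$, so we get a dg-functor $B\to \Dir(X_1,\dots,X_n)$. It is a quasi-isomorphism because the $S_{3t}$ are exceptional and pairwise orthogonal. Proposition \ref{directed} now gives a standard collection that generates a subcategory equivalent to $\Perf B$.

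For the second statement we use the same argument with $X_v=S_3\oplus S_1[1]$ for all $v$. By lemma \ref{twostep} we can take every $m_v$ equal to $2$.
\end{proof}

\section{Collections that cannot be completed}

Let $n=2g+1$ with $g\ge 1$, and write $Q_v\in\Perf B_n$ for the object represented by the vertex $v$. Because $xy=yx=0$, we have a complex
\[
G:=\big(Q_1\xrightarrow{\,x\,}Q_2\xrightarrow{\,y\,}Q_3\xrightarrow{\,x\,}\cdots\xrightarrow{\,y\,}Q_n\big).
\]
In the language of surfaces, a complex of this shape represents the arc that closes up a polygon with sides $1,\dots,n$ \cite{Bocklandt,HKK}. For $g=1$ the following proposition is Bondal's observation, and the general case is also covered by the results of Chang and Schroll \cite{CS}. We include a direct proof.

\begin{proposition}\label{even}
The object $G$ is exceptional. Its orthogonal $\cN_g:=G^\perp\subset \Perf B_n$ has a Grothendieck group of rank $2g$ and contains no exceptional objects.
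\end{proposition}
\begin{proof}
The first claim is lemma \ref{endG} in the appendix. It gives a semiorthogonal decomposition $\Perf B_n=\langle \cN_g,G\rangle$, so $K_0(\cN_g)$ has rank $n-1$.

We have $\chi(Q_v,Q_v)=1$, and $\chi(Q_v,Q_w)\in\{0,2\}$ for $v\ne w$. Moreover $[G]=\sum_v\pm[Q_v]$. Hence for an object $N$ with class $\sum_v c_v[Q_v]$ we find
\[
\chi(N,N)\equiv\sum_v c_v^2\equiv\sum_v c_v\equiv \chi(G,N)\pmod 2.
\]
If $N\in\cN_g$, then $\chi(N,N)$ is even and $N$ is not exceptional.
\end{proof}

\begin{theorem}\label{main}
If $g\ge 1$, $p\ge 4g+2$ and $q\ge 3$, then $\cD_{p,q}$ contains a maximal exceptional collection of length $pq-2g$. Its orthogonal is equivalent to $\cN_g$.
\end{theorem}
\begin{proof}
By theorem \ref{embedding} there is a standard collection $(E_1,\dots,E_n)$ that generates a copy of $\Perf B_n$. By lemma \ref{subsequence} it is the beginning of a full exceptional collection
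\[
(E_1,\dots,E_n,F_1,\dots,F_{pq-n}).
\]
The orthogonal of the $F_i$ is precisely our copy of $\Perf B_n$. Therefore
\[
(G,F_1,\dots,F_{pq-n})
\]
is an exceptional collection of length $pq-2g$ with orthogonal $\cN_g$. It is maximal by proposition \ref{even} and lemma \ref{maximal}.
\end{proof}

\begin{remark}\label{JH}
The category $\cD_{p,q}$ has a semiorthogonal decomposition into $pq$ copies of $\Perf k$. No refinement of the decomposition $\langle\cN_g,G,F_1,\dots,F_{pq-n}\rangle$ has these components, because $\cN_g$ is nonzero and has no exceptional objects. So the Jordan--H\"older property fails, in the same way as in \cite{Kuznetsov}.
\end{remark}

\section{The relation with singularities and toric stacks}

In this section $k=\C$. The category of a rectangle appears in three places.

\begin{itemize}
\item Futaki and Ueda \cite{FU} proved that $\FS(x^{p+1}+y^{q+1})$ is equivalent to $\cD_{p,q}$. Under this equivalence a distinguished basis of thimbles corresponds, up to shifts, to the simple modules. These form the dual collection of the projectives, so they are obtained from them by mutations. Hurwitz moves on thimbles correspond to mutations \cite{Seidel}. Hence a standard collection is, up to shifts, part of a distinguished basis.

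\item Kussin, Lenzing and Meltzer \cite{KLM} proved that the stable category of vector bundles on the weighted projective line of type $(2,p+1,q+1)$ is equivalent to $\cD_{p,q}$.

\item The product $\mathcal X_{p,q}:=\PP(1,p)\times\PP(1,q)$ is a smooth toric Deligne--Mumford stack of dimension two with ample anticanonical class. The line bundles $\mathcal O(i,j)$ with $0\le i\le p$ and $0\le j\le q$ form a full strong exceptional collection, in any order refining the product order. On $\PP(1,p)$ the bundle $\mathcal O(d)$ has a one-dimensional space of sections for $0\le d<p$, spanned by a power of the first coordinate. So the bundles with $i<p$ and $j<q$ generate a copy of $\cD_{p,q}$, and we can put them first in the collection.
\end{itemize}

\begin{corollary}\label{maincor}
Let $g\ge1$, $p\ge 4g+2$ and $q\ge 3$. Each of the following categories has a full exceptional collection, and also a maximal exceptional collection with $2g$ fewer objects:
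\begin{enumerate}
\item the Fukaya--Seidel category of $x^{p+1}+y^{q+1}$,
\item the stable category of vector bundles of weight type $(2,p+1,q+1)$,
\item the derived category $\cD^b\Coh\mathcal X_{p,q}$.
\end{enumerate}
In particular none of them has the Jordan--H\"older property.
\end{corollary}
\begin{proof}
The first two cases are theorem \ref{main} and remark \ref{JH}. In the third case we append the remaining $p+q+1$ line bundles to the collection of theorem \ref{main}. The orthogonal is still $\cN_g$, so lemma \ref{maximal} applies.
\end{proof}

\begin{example}
For $g=1$, $p=6$ and $q=3$ we recover the chains from the introduction, with $Z=M(1,3)$ and $X=S_3\oplus S_1[1]$. The singularity $x^7+y^4$ has Milnor number $18$, and its Fukaya--Seidel category has a maximal exceptional collection of length $16$. On $\PP(1,6)\times\PP(1,3)$ the corresponding numbers are $28$ and $26$.
\end{example}

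\begin{corollary}\label{allgentle}
Let $B$ be a graded almost gentle algebra with an acyclic quiver, or the path algebra of an acyclic quiver. For suitable $p$ and $q$, the category $\Perf B$ is equivalent to a subcategory of $\FS(x^{p+1}+y^{q+1})$ generated by part of a distinguished basis of thimbles. It is also equivalent to an admissible subcategory of $\cD^b\Coh\mathcal X_{p,q}$.
\end{corollary}
\begin{proof}
The almost gentle case is theorem \ref{embedding}, together with the fact that an exceptional collection generates an admissible subcategory.

For a path algebra the simple modules form a full exceptional collection. Apart from the identities, all morphisms between them have degree one. Any product or higher product of such morphisms has degree two and hence vanishes. So the derived category is that of a graded algebra with radical square zero and an acyclic quiver, and this algebra is almost gentle.
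\end{proof}

\begin{remark}
Chang, Haiden and Schroll \cite{CHS} found graded gentle algebras with acyclic quivers for which mutations and shifts do not act transitively on full exceptional collections. By corollary \ref{allgentle}, their examples occur as subcategories generated by thimbles of plane curve singularities. This does not decide whether the action on the full collections of $\cD_{p,q}$ itself is transitive, and we leave that open. Our construction also says nothing about smooth toric surfaces without stacky structure.
\end{remark}

\appendix

\section{The endomorphisms of $G$}

\begin{lemma}\label{endG}
If $n=2g+1$, then $\Hom^\bullet(G,G)=k$.
\end{lemma}
\begin{proof}
Let $B^x$, $B^y$ and $B^0$ be the quotients of $B_n$ in which we keep only the arrows $x$, only the arrows $y$, or no arrows. Write $G^x$, $G^y$ and $G^0$ for the images of $G$, and $\End$ for the endomorphism complex. For all $v,w$ the sequence
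\[
0\to B_n(v,w)\to B^x(v,w)\oplus B^y(v,w)\to B^0(v,w)\to 0
\]
is exact, where the last map is the difference of the two projections. We therefore have an exact sequence of complexes
\begin{equation}\label{MV}
0\to \End(G)\to\End(G^x)\oplus\End(G^y)\to \End(G^0)\to0 .
\end{equation}
The last complex is concentrated in degree zero, where it is the space $k^n$ of functions on the vertices.

Both $B^x$ and $B^y$ can be identified with the category of the projectives $P_1,\dots,P_n$ of $A_n$. Ignoring shifts, we get
\begin{align*}
G^x&=(P_1\to P_2)\oplus\dots\oplus(P_{n-2}\to P_{n-1})\oplus P_n\cong S_2\oplus S_4\oplus\dots\oplus S_{n-1}\oplus P_n,\\
G^y&=P_1\oplus(P_2\to P_3)\oplus\dots\oplus(P_{n-1}\to P_n)\cong S_1\oplus S_3\oplus\dots\oplus S_n .
\end{align*}
In each line the $g+1$ summands are exceptional and pairwise orthogonal. For the simples we saw this after \eqref{test}. For $P_n$ and $2\le j<n$, we have $\Hom^\bullet(P_n,S_j)=(S_j)_n=0$, and $\Hom^\bullet(S_j,P_n)=0$ by \eqref{test}.

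The cohomology of the middle term of \eqref{MV} is thus concentrated in degree zero and has dimension $2g+2$. Its first summand maps isomorphically onto the functions that are constant on each of $\{1,2\},\{3,4\},\dots,\{n\}$. Its second summand maps isomorphically onto the functions that are constant on each of $\{1\},\{2,3\},\dots,\{n-1,n\}$. Only the constant functions have both properties, so the map to $k^n$ has a one-dimensional kernel. As $n=2g+1$, it is also surjective. The long exact sequence of \eqref{MV} now gives the result.
\end{proof}

\end{document}
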